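\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\fr}{\mathfrak}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title[Geometric cycles in general position]{Geometric cycles in general position in compact locally symmetric spaces of type IV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of P.~Paul asserts that certain uniform lattices in complex simple Lie groups have non-invariant cohomology in an explicit list of degrees. We give a short proof in all cases but one: the two dual degrees $16$ and $36$ for $F_4$ are not proved here. Moving one cycle into general position reduces the main step to a product of cosines and Hilbert reciprocity. For the omitted case, and for the cycles attached to $Sp(p,q)$, we show that the intersection number on which the original proof depends is zero on all deep congruence covers. We recover the symplectic degrees from a different pair of cycles.
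\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex simple Lie group with Lie algebra $\fr g$, let $U$ be a maximal compact subgroup with Cartan involution $\theta$, and put $X=G/U$. For a torsion-free uniform lattice $\Gamma$, a \emph{geometric cycle} is a closed oriented totally geodesic manifold immersed in $\Gamma\bs X$. Call a class in $H^*(\Gamma\bs X;\C)$ \emph{non-invariant} if no $G$-invariant form represents it. Such a class is non-zero, and by Matsushima's formula \cite{Ma} it detects a non-trivial representation in $L^2(\Gamma\bs G)$.

An involution $\sigma$ of $\fr u$, with eigenspaces $\fr k$ and $\fr m$ for $1$ and $-1$, determines a non-compact real form $\fr g_0=\fr k\oplus i\fr m$. The fixed spaces $X(\sigma)$ and $X(\sigma\theta)$ have the complementary dimensions $\dim\fr k$ and $\dim\fr m$, which we call the \emph{degrees} of $\fr g_0$. For suitable $\Gamma$ they cover geometric cycles $C(\sigma)$ and $C(\sigma\theta)$, the \emph{special cycles}.

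Millson and Raghunathan \cite{MR} obtained non-invariant classes by intersecting such pairs. Rohlfs and Schwermer \cite{RS} gave a general non-vanishing criterion under an orientation condition, and Schimpf \cite{Sc} applied it to $SL(n,\C)$. Paul \cite{Pa} lists all involutions by Kac's classification, tests the orientation condition for each, and then quotes \cite{MR,RS}. The main theorem \cite[Th.~1.1]{Pa} asserts that there are non-invariant classes in the degrees of each real form in \cite[Table~2]{Pa}, for lattices in each of three families $\mathcal L_i(G)$, recalled in \S\ref{lattices}. We prove the following.

\begin{theorem}\label{th1}
There is a lattice $\Gamma\in\mathcal L_1(G)\cap\mathcal L_2(G)\cap\mathcal L_3(G)$ such that the following holds for every non-compact real form $\fr g_0$ of $\fr g$.

(i) If every restricted root multiplicity of $\fr g_0$ is either $1$ or even, then the Poincar\'e duals of $C(\sigma)$ and $C(\sigma\theta)$ are non-invariant.

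(ii) If $\fr g_0=\fr{sp}(p,q)$, there are non-invariant classes in both degrees of $\fr g_0$.
\end{theorem}

The hypothesis of (i) fails only for $\fr{sp}(p,q)$, for $\fr f_{4(-20)}$, and for $\fr{so}(p,q)$ with $|p-q|\ge3$ odd \cite[Ch.~X, Table~VI]{He}. The last family is not in Paul's table. So Theorem \ref{th1} contains all of \cite[Th.~1.1]{Pa} \emph{except the entry $\fr f_{4(-20)}$, with degrees $16$ and $36$, which we do not prove}. It also covers forms that the table omits, such as $\fr{so}(n,n+1)$, $\fr e_{7(7)}$ and $\fr e_{7(-25)}$.

Let $A_{\Phi'}$ be the cohomological representation attached to a set $\Phi'$ of simple roots (\S\ref{reps}). The next result sharpens \cite[Th.~1.2(i)]{Pa} and recovers \cite[Th.~1.2(ii)]{Pa}.

\begin{theorem}\label{th2}
The lattice can be chosen so that $L^2(\Gamma\bs G)$ contains $A_{\{\psi_1,\psi_2\}}$ in type $C_n$ $(n\ge2)$, and $A_{\{\psi_1\}}$ in type $D_n$ $(n>4)$.
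\end{theorem}

The omission needs an explanation. In the simply connected group all the fixed groups are connected, so the orientation condition always holds. If one grants the criterion of \cite{RS} as quoted in \cite[Th.~4.2]{Pa}, this observation alone gives the whole of Paul's theorem. We do not rely on that criterion, because of the next result.

\begin{theorem}\label{th3}
Let $\fr g_0=\fr{sp}(p,q)$ or $\fr f_{4(-20)}$. Then $C(\sigma)\cdot C(\sigma\theta)=0$ for all sufficiently deep congruence subgroups of the lattices of \S\ref{lattices}.
\end{theorem}

Thus the subgroups promised by the criterion cannot be deep congruence subgroups in these cases; see Remark \ref{last}. Theorem \ref{th1}(i) is proved in \S\ref{cycles}, and Theorems \ref{th1}(ii) and \ref{th2} in \S\ref{auto}. Theorem \ref{th3} is proved in \S\ref{zero} and is not used elsewhere.

Several ideas are borrowed. Separating double cosets by congruences, studying the remaining ones by Galois cohomology, and deducing non-invariance from disjoint translates go back to \cite{MR}; see also \cite{FOR}. Excess bundles, and the use of a product formula to control signs, are due in this setting to \cite{RS}. General position was used for flat cycles by Avramidi and Nguyen-Phan \cite{AN} and by Tshishiku \cite{Ts}. The elimination of representations in \S\ref{pf2} is in the spirit of \cite{KO}. No theorem of these papers, or of \cite{Pa}, is assumed.

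\section{Arithmetic uniform lattices}\label{lattices}

A torsion-free lattice meets the centre trivially, so we may assume that $G$ is simply connected. Then the fixed group of an involution of $U$ is connected \cite[Ch.~VII, Th.~8.2]{He}, and so is the centraliser of a semisimple element of $G$ \cite[Th.~8.1]{St}. Put $\tau=\sigma\theta$. The groups
\[
K=U^\sigma,\qquad H=G^\sigma=K\exp(i\fr k),\qquad G_0=G^\tau=K\exp(i\fr m)
\]
are therefore connected.

A Chevalley basis gives a $\Q$-form $\fr u_\Q$ of $\fr u$, and hence a $\Q$-group $\mathbf U$ with $\mathbf U(\R)=U$ and $\mathbf U(\C)=G$. For each of the finitely many non-compact real forms we fix a $\sigma$ defined over $\Q$ \cite[\S3]{Bo}. The centraliser in $\fr m$ of a regular rational element is a rational maximal abelian subspace $\fr a$. Extend it to a rational Cartan subalgebra $\fr t$ of $\fr u$. Let $\mathbf A\subset\mathbf T$ be the corresponding tori, and $A=\exp\fr a$.

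For $Y\in\fr t_\Q$, the eigenvalues of $\operatorname{ad}Y$ and all their conjugates are purely imaginary. So there is a totally real number field $F\ne\Q$ such that these eigenvalues lie in $iF$, for every chosen $\sigma$. Every character of $\mathbf T$ is then an $F$-morphism to $\mathbf{SO}_2$, the norm one torus of $F(i)/F$.

Choose $u\in F$ positive at the identity place $v_0$ and negative at all other real places. Put
\[
E=F(\sqrt{-u})\subset\C,\qquad \mathbf G=\Res_{E/F}\mathbf U .
\]
Then $\mathbf G(F_{v_0})=G$, and $\mathbf G(F_v)=U\times U$ at the other real places. Hence the arithmetic subgroups of $\mathbf G$, and of its reductive $F$-subgroups, are uniform lattices. The involution $\theta$ is induced by $\operatorname{Gal}(E/F)$. So $K$, $H$, $G_0$ are the real points at $v_0$ of $F$-subgroups $\mathbf K$, $\mathbf H=\Res_{E/F}\mathbf K$, $\mathbf G_0$.

The family $\mathcal L_i(G)$ consists of the $\theta$-stable torsion-free lattices commensurable with the arithmetic groups defined by the following rational forms of $\fr g$, the fields being allowed to vary:
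\begin{enumerate}
\item $\fr u_F\oplus i\sqrt u\,\fr u_F$, with $F$ totally real and $u$ as above;
\item $\fr u_E$, where $E$ has exactly one complex place;
\item $\fr k_E\oplus i\sqrt{u'}\,\fr m_E$, where $u'$ generates $E$ and is negative at its real places.
\end{enumerate}
For our fields the first form equals the second. So does the third if $u'=-w^2$, where $w$ is a generator of $E$ plus a large integer. Fix a faithful $\Q$-representation of $\mathbf U$. For $N\ge3$ the principal congruence subgroup $\Gamma(N)\subset\mathbf U(E)=\mathbf G(F)$ is torsion-free and $\theta$-stable, so it lies in all three families.

We say that a statement holds \emph{for small $\Gamma$} if there is an $N$ such that it holds for all congruence subgroups $\Gamma\subset\Gamma(N)$. Finitely many such statements hold simultaneously for some $\Gamma(N)$. It therefore suffices to treat one real form at a time.

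\section{Special cycles in symmetric spaces of type IV}\label{cycles}

\subsection{Intersections and double cosets}

Let $o\in X$ be the point fixed by $U$. Let $\mathbf B$, $\mathbf B'$ be $\theta$-stable reductive $F$-subgroups of $\mathbf G$ whose groups $B$, $B'$ of real points at $v_0$ are connected. Orient $X$, $X_B=Bo$ and $X_{B'}=B'o$, and transport the orientations to all translates. For $g\in\mathbf G(F)$, the quotient of $gX_B$ by $\Gamma\cap gBg^{-1}$ is a geometric cycle $C_B(g)$. We write $C_B=C_B(1)$ and $X_0=X_{G_0}$. Thus $C(\sigma)=C_H$ and $C(\sigma\theta)=C_{G_0}$.

Put $\Lambda=\Gamma\cap B$ and $\Lambda'=g^{-1}\Gamma g\cap B'$. The components of the intersection (fibre product) of $C_B$ and $C_{B'}(g)$ correspond to the double cosets $\Lambda\gamma\Lambda'\subset\Gamma g$ for which $\gamma X_{B'}$ meets $X_B$. By compactness there are finitely many.

\begin{lemma}\label{sep}
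Fix $g\in\mathbf G(F)$. For small $\Gamma$, if $\gamma\in\Gamma g$ and $\gamma X_{B'}$ meets $X_B$, then $\gamma\in\mathbf B(F_v)\,g\,\mathbf B'(F_v)$ for every finite place $v$.
\end{lemma}

\begin{proof}
Consider the finitely many double cosets $\Lambda\gamma_j\Lambda'$ that occur for $\Gamma(3)$. Their closures $\overline\Lambda\gamma_j\overline{\Lambda'}$ in the finite adelic group $\mathbf G(\Af)$ are compact. For small $\Gamma$, the set $\Gamma g$ misses those closures which do not contain $g$. The others are equal to $\overline\Lambda g\overline{\Lambda'}$.
\end{proof}

\subsection{The sign of an intersection}

We have $U=KAK$ \cite[Ch.~V, Th.~6.7]{He}. So $gX_0$ meets $X_H$ exactly when $g\in HUG_0=HAG_0$. If $g\in HbG_0$ with $b\in A$, an element of $H$ carries the oriented pair $(X_H,bX_0)$ to $(X_H,gX_0)$. The tangent spaces of $X_H$ and $bX_0$ at $o$ are $i\fr k$ and $i\Ad(b)\fr m$. Their relative position is described by
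\[
D_b=\operatorname{pr}_{\fr m}\circ\Ad(b):\fr m\to\fr m .
\]
Write the non-zero weights of $\fr a$ on $\fr g$ as $i\alpha$, with multiplicities $m_\alpha$; the $\alpha$ are the restricted roots. For $b=\exp Y$ we have $D_b=\cosh(\operatorname{ad}Y)|_{\fr m}$, and so
\begin{equation}\label{cos}
\det D_b=\prod_{\alpha>0}\bigl(\cos\alpha(Y)\bigr)^{m_\alpha}.
\end{equation}
If this is non-zero, the two spaces meet transversally and, being convex, only at $o$. With a suitable orientation of $X$, the sign of the intersection is the sign of \eqref{cos}.

Let $\mathbf L$ be the centraliser of $\mathbf A$ in $\mathbf U$. We say that $\mu\in\fr a^*$ \emph{extends to $\mathbf L$} if $\exp Y\mapsto e^{i\mu(Y)}$ is the restriction of a character of $\mathbf L$.

\begin{lemma}\label{char}
Each restricted root of multiplicity one extends to $\mathbf L$. So does $\delta=\frac12\sum_{\alpha>0,\ m_\alpha=1}\alpha$.
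\end{lemma}

\begin{proof}
For the first claim, let $\mathbf L$ act on the one-dimensional root space.

For the second, order the roots of $\fr t$ and of $\fr a$ compatibly. Let $\alpha$ be a simple restricted root. The roots restricting to multiples of $\alpha$ define a standard Levi subalgebra, whose real form has one non-compact simple factor, of real rank one. Among the algebras of real rank one, multiplicity one occurs only in $\fr{su}(r,1)$, $r\ge1$, and only for the longest positive root $\alpha'\in\{\alpha,2\alpha\}$. The reflection $s_\alpha$ permutes the positive restricted roots not proportional to $\alpha$, preserving multiplicities. So $s_\alpha\delta=\delta-\alpha'$ if the factor is $\fr{su}(r,1)$, and $s_\alpha\delta=\delta$ otherwise.

In the first case the factor corresponds to a subdiagram of type $A_r$ whose end nodes restrict to $\alpha$. Let $\omega_\alpha$ be the fundamental weight of $\fr g$ at one end node. It is a character of $\mathbf L$, because $G$ is simply connected and that node is not a root of $\mathbf L$. The highest root of the subdiagram is the only root restricting to $\alpha'$, so it vanishes on $\fr t\cap\fr k$. The weight $\omega_\alpha$ takes the value $1$ on its coroot. Hence $s_\alpha$ subtracts $\alpha'$ from $\omega_\alpha|_{\fr a}$. Every other simple reflection $s_\beta$ fixes $\omega_\alpha|_{\fr a}$, since $\omega_\alpha$ is orthogonal to all roots restricting to $\beta$. Thus $\delta-\sum\omega_\alpha|_{\fr a}$ is Weyl invariant, and so is zero.
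\end{proof}

Since $\mathbf A(F)$ is Zariski dense in $\mathbf A$, we can fix $a\in\mathbf A(F)$ such that no restricted root is trivial on $a^4$. The centraliser of $a^4$ in $\mathbf U$ is connected, and therefore equals $\mathbf L$.

\begin{proposition}\label{pos}
Suppose that every $m_\alpha$ is $1$ or even. For small $\Gamma$, the cycles $C_H$ and $C_{G_0}(a)$ meet transversally, with the same sign at all points. In particular $C_H\cdot C_{G_0}(a)\ne0$.
\end{proposition}

\begin{proof}
We use twice that invariant polynomials separate the orbits of a compact group on a real affine variety. Thus real points in the same complex orbit are in the same real orbit.

Put $y(g)=g\tau(g)^{-1}$ and $c(g)=y(g)\sigma(y(g))^{-1}$. For $h\in\mathbf H$, $h'\in\mathbf G_0$ and $b\in\mathbf A$,
\begin{equation}\label{yc}
\begin{aligned}
y(hgh')&=h\,y(g)\,\theta(h)^{-1},&\qquad y(b)&=b^2,\\
c(hgh')&=h\,c(g)\,h^{-1},& c(b)&=b^4.
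\end{aligned}
\end{equation}
Let $\gamma\in\Gamma a$ be such that $\gamma X_0$ meets $X_H$, say $\gamma\in HbG_0$ with $b\in A$. By Lemma \ref{sep}, the $F$-variety
\[
Z=\{h\in\mathbf H:\ h\,a^2\,\theta(h)^{-1}=y(\gamma)\}
\]
has a point at every finite place. In particular it has complex points.

\emph{Step 1: we may assume $b^4=a^4$.} By \eqref{yc}, $b^4$ and $a^4$ are conjugate under $\mathbf H(\C)=H\times H$, hence under $H$, hence under $K$. Let $kb^4k^{-1}=a^4$ with $k\in K$. Then $a^4$ centralises $\Ad(k)\fr a\subset\fr m$, so $\Ad(k)\fr a=\fr a$. Replace $b$ by $kbk^{-1}$. Now $t=b^2a^{-2}\in A$ satisfies $t^2=1$, and so $t\in K$.

\emph{Step 2: $\chi(t)=1$ for every character $\chi$ of $\mathbf L$.} If $h\in\mathbf H$ and $ha^2\theta(h)^{-1}=a^2$, then $h$ commutes with $a^4$, hence with $\mathbf A$, and so $\theta(h)=h$. Thus $Z$ is a torsor under a subgroup of $\mathbf L$. By the choice of $F$, the character $\chi$ is an $F$-morphism to $\mathbf{SO}_2$. It sends the class of $Z$ to an element
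\[
\zeta\in H^1(F,\mathbf{SO}_2)=F^\times/N_{F(i)/F}F(i)^\times .
\]
This element is trivial at the finite places. It is trivial at the real places $v\ne v_0$, because there $\mathbf H(F_v)$ is compact and so $Z(F_v)\ne\emptyset$. By Hilbert reciprocity, $\prod_v(\zeta,-1)_v=1$, it is trivial at $v_0$ too.

At $v_0$ we compute $\zeta$ directly, replacing $y(\gamma)$ by $b^2$. On $\mathbf G(\C)=G\times G$ the involution $\theta$ exchanges the factors, $\mathbf U$ is the diagonal, and complex conjugation is $(g_1,g_2)\mapsto(\bar g_2,\bar g_1)$, where the bar fixes $U$. So $h=(t,1)$ is a complex point of $Z$, with cocycle $h^{-1}\bar h=(t,t)$. Hence $\zeta$ maps to $\chi(t)$ in $H^1(\R,\mathbf{SO}_2)=\{\pm1\}$, and $\chi(t)=1$.

\emph{Step 3: the sign.} Write $b=a\exp(\pi\lambda/2)$ with $\lambda\in\fr a$, so that $t=\exp(\pi\lambda)$. No factor of \eqref{cos} vanishes at $a$ or $b$, since no restricted root is trivial on $a^4=b^4$. The factors with $m_\alpha$ even are positive. If $m_\alpha=1$, then $\alpha(\lambda)$ is even by Step 2 and Lemma \ref{char}, and passing from $a$ to $b$ multiplies the factor by $(-1)^{\alpha(\lambda)/2}$. So the sign of \eqref{cos} is multiplied by $(-1)^{\delta(\lambda)}$. By Step 2 and Lemma \ref{char} again, $\delta(\lambda)$ is even.

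Finally, the intersection is not empty, because $o\in X_H\cap aX_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}(i)}

Let $f(g)$ be the trace of $c(g)$ on the Lie algebra of $\mathbf G$. By \eqref{yc}, this regular function is invariant under $\mathbf H\times\mathbf G_0$, is bounded on $HAG_0$, and is not constant. A bounded regular function on $G$ is constant along cosets of unipotent one-parameter subgroups, and these subgroups generate $G$. So $f$ is unbounded.

Since $\mathbf G(F)$ is dense in $G$, there is $g\in\mathbf G(F)$ with $f(g)\notin f(HAG_0)$. For small $\Gamma$, an element $\gamma\in\Gamma g\cap HAG_0$ would satisfy $f(\gamma)=f(g)$ by Lemma \ref{sep}, which is impossible. With Proposition \ref{pos}, we get
\[
C_H\cdot C_{G_0}(a)\ne0,\qquad C_H\cdot C_{G_0}(g)=0 .
\]
An invariant form of degree $\dim X_0$ restricts on every translate of $X_0$ to the same multiple of the volume form. Its integrals over $C_{G_0}(a)$ and $C_{G_0}(g)$ are thus both zero or both non-zero. Hence the dual of $C_H$ is non-invariant.

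Applying the two relations to $a\Gamma a^{-1}$ and $g\Gamma g^{-1}$ gives $C_H(a^{-1})\cdot C_{G_0}\ne0$ and $C_H(g^{-1})\cdot C_{G_0}=0$ for small $\Gamma$. So the dual of $C_{G_0}$ is non-invariant as well. \qed

\section{Automorphic representations}\label{auto}

\subsection{Representations with non-zero cohomology}\label{reps}

We recall the results of Matsushima \cite{Ma} and of Vogan and Zuckerman \cite[Th.~3.3, Th.~4.1]{VZ} for complex groups. Number the simple roots $\psi_1,\psi_2,\dots$ as in Bourbaki. For a set $\Phi'$ of simple roots, let $\fr l\oplus\fr n$ be the standard parabolic subalgebra obtained by deleting $\Phi'$ from the diagram. Let $\mu_{\Phi'}$ be the sum of the roots of $\fr n$. It is a combination, with positive coefficients, of the fundamental weights belonging to $\Phi'$.

There are irreducible unitary representations $A_{\Phi'}$ such that the harmonic forms on $\Gamma\bs X$ split orthogonally as $\bigoplus\mathcal H_{\Phi'}$, where $\mathcal H_{\Phi'}$ has Poincar\'e polynomial
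\begin{equation}\label{poin}
m(A_{\Phi'},\Gamma)\;t^{\dim\fr n}\,P(\fr l,t).
\end{equation}
Here $m$ is the multiplicity in $L^2(\Gamma\bs G)$ and $P(\fr l,t)$ is the Poincar\'e polynomial of $(\bigwedge\fr l)^{\fr l}$. The invariant forms make up $\mathcal H_\emptyset$.

Regard forms as functions $\Gamma\bs G\to\bigwedge\fr g$, using the Killing form. The $U$-isotypic component $I_{\Phi'}\subset\bigwedge\fr g$ of highest weight $\mu_{\Phi'}$ is generated by $\bigwedge^{\mathrm{top}}\fr n\wedge(\bigwedge\fr l)^{\fr l}$. In type $C_n$, where all $U$-modules are self-dual, the forms in $\mathcal H_{\Phi'}$ take their values in $I_{\Phi'}$.

\subsection{A pair of cycles in type $C_n$}

Let $G=Sp(n,\C)$, $n\ge2$, act on $V=\C^n\oplus\C^n$. Take $\sigma$ with $K=U(n)$, so that $G_0=Sp(n,\R)$. Then $\fr m$ consists of the maps $(x_1,x_2)\mapsto(-\bar Sx_2,Sx_1)$ with $S$ symmetric. The space $X_0$ is the Siegel space, of dimension $n(n+1)$. Let $\kappa$ be the K\"ahler form on it and on its translates.

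Let $B=\C^\times\times Sp(n-1,\C)$ be the standard Levi subgroup, relative to $\mathbf T$, for $\{\psi_1\}$. It is $\theta$-stable and comes from an $F$-subgroup $\mathbf B\subset\mathbf G$, since the Galois group acts on the roots by $\pm1$. We have $U/(U\cap B)=\mathbb P(V)$, so $X_B$ has codimension $4n-2$. Let $\xi$ be the harmonic form dual to $C_B$, and put $d=(n-1)(n-2)/2$.

\begin{proposition}\label{sp}
There is $g\in\mathbf G(F)$ such that $\int_{C_{G_0}(g)}\xi\wedge\kappa^d\ne0$ for small $\Gamma$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be standard basis vectors of $\C^n$ and $x_0=(e_1,2e_2)$. Then $\fr mx_0=\{(w,w'):w_1=-2\overline{w'_2}\}$ is a real complement to $\C x_0$. So $\fr m$ maps onto the tangent space of $\mathbb P(V)$ at $[x_0]$. This means that some $U$-translate of $X_B$ meets $X_0$ transversally at $o$. Hence $g^{-1}X_B$ meets $X_0$ transversally for all $g$ in a non-empty open subset of $G$.

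Identify $G/B$ with the set of tensors $x\otimes x'$ with $\langle x,x'\rangle=1$. Let $x\mapsto x^*$ be the real structure on $V$ which defines $G_0$. Choose $g\in\mathbf G(F)$ in the open set above, so general that $g^{-1}B=x\otimes x'$ has these properties: $x,x',x^*,x'^*$ span a non-degenerate subspace $W$ of dimension $4$, and $\langle x,x^*\rangle$, $\langle x,x'^*\rangle$ are non-zero.

A complex point of $\mathbf S=\mathbf G_0\cap g^{-1}\mathbf Bg$ is a symplectic map which multiplies these four vectors by scalars $z,z^{-1},w,w^{-1}$. Necessarily $zw=z/w=1$. Thus, over $\R$, $\mathbf S=\{\pm1_W\}\times Sp(W_\R^\perp)$.

The intersection $g^{-1}X_B\cap X_0$ is connected, has dimension $2d$, and is stable under $Sp(W_\R^\perp)$. This group acts with compact stabilisers, and its symmetric space also has dimension $2d$. So the intersection is one orbit, with stabiliser $U(n-2)$. A point of it is a complex structure on $V_\R$ commuting with that stabiliser, and hence preserving $W_\R$ and $W_\R^\perp$. The intersection is therefore a holomorphically embedded Siegel space, on which $\kappa^d$ is a volume form.

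Now let $\Gamma$ be small, and let $\gamma\in\Gamma g$ be such that $\gamma X_0$ meets $X_B$. By Lemma \ref{sep}, the $\mathbf S$-torsor $Z=\{(h,h')\in\mathbf B\times\mathbf G_0:\gamma=hgh'\}$ has a point at every finite place. Its two geometric components are defined over $F$, because a quadratic field extension cannot split at every finite place. Each is a torsor under $\mathbf S^0$. Since $H^1(\R,Sp(W_\R^\perp))$ is trivial, $Z$ has a real point, that is, $\gamma\in BgG_0$.

So all the oriented pairs $(X_B,\gamma X_0)$ that occur are $B$-translates of $(X_B,gX_0)$. The integral in question is the sum of the integrals of $\kappa^d$ over the components of the intersection of $C_B$ and $C_{G_0}(g)$. These are non-zero and have the same sign.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}\label{pf2}

In type $D_n$ we argue as in \cite{Pa}. Theorem \ref{th1}(i) for $\fr{so}(2n-1,1)$ gives a non-invariant class of degree $2n-1$. For $n>4$, the only non-empty $\Phi'$ with $\dim\fr n\le2n-1$ is $\{\psi_1\}$. Now use \eqref{poin}.

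In type $C_n$, some component $\xi'\in\mathcal H_{\Phi'}$ of $\xi$ has a non-zero integral in Proposition \ref{sp}. We show that $\Phi'=\{\psi_1,\psi_2\}$.

First, $\int_{C_B}*\overline{\xi'}=\pm\|\xi'\|^2\ne0$. So the top exterior power of $T_oX_B$ has a non-zero projection to $I_{\Phi'}$, and this projection is fixed by $Sp(n-1)$. By the symplectic branching rule \cite[Ch.~8]{GW}, an irreducible $Sp(n)$-module with such a vector has highest weight $(\lambda_1,\lambda_2,0,\dots,0)$. Hence $\Phi'\subset\{\psi_1,\psi_2\}$.

Next, the integrand $\xi'\wedge\kappa^d$ is obtained by applying a $U(n)$-invariant functional to the values of $\xi'$. An irreducible $Sp(n)$-module has a non-zero such functional only if all coordinates of its highest weight are even \cite[Ch.~12]{GW}. This excludes $\{\psi_2\}$, for which $\mu_{\Phi'}=(2n-1,2n-1,0,\dots,0)$.

Finally, let $J\subset\bigwedge\fr g$ be the ideal generated by the primitive invariants. These have odd degree, and $\sigma$ is inner and acts by $-1$ on $\fr m$. So $J$ restricts to zero on $\fr m$, and forms with values in $J$ vanish on $gX_0$. In positive degrees $I_\emptyset\subset J$. For $\Phi'=\{\psi_1\}$ we have $\fr l=\C\oplus\fr{sp}(n-1,\C)$ and $\dim\fr n=2n-1$. The algebra $(\bigwedge\fr l)^{\fr l}$ is generated by the centre of $\fr l$ and the restrictions $p|_{\fr l}$ of the primitive invariants $p$. Also $\bigwedge^{\mathrm{top}}\fr n\wedge p|_{\fr l}=\bigwedge^{\mathrm{top}}\fr n\wedge p$, because a monomial of weight zero outside $\bigwedge\fr l$ has a factor in $\fr n$. So $I_{\{\psi_1\}}\subset J$ in degrees above $2n$. As $4n-2>2n$, both $\emptyset$ and $\{\psi_1\}$ are excluded. \qed

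\subsection{Proof of Theorem \ref{th1}(ii)}

Let $p\le q$ and $p+q=n$. By Poincar\'e duality it suffices to treat the degree $4pq=(4n-4)+4rs$, where $r=p-1$ and $s=q-1$. By Theorem \ref{th2} and \eqref{poin}, it is enough that $t^{4rs}$ occurs in
\[
(1+t)^2(1+t^3)(1+t^7)\cdots(1+t^{4(r+s)-1}).
\]
The sums of $j$ distinct terms of $3,7,\dots,4(r+s)-1$ are the integers congruent to $-j$ modulo $4$ from $j(2j+1)$ to $j(2j+1)+4j(r+s-j)$. If $r\equiv e\pmod4$ with $e\in\{0,1,2\}$, then $4rs-e$ is such a sum with $j=r$. If $r\equiv3\pmod4$, then $4rs$ is such a sum with $j=r+1$. \qed

\section{Special cycles with intersection number zero}\label{zero}

Let $\fr g_0=\fr{sp}(p,q)$ or $\fr f_{4(-20)}$, so that $K=Sp(p)\times Sp(q)$ or $Spin(9)$. The groups $\mathbf K$, $\mathbf H$ and $\mathbf G_0$ are semisimple and simply connected. For an $F$-group $\mathbf S$ of this kind we use three facts \cite[Th.~6.4, 6.6, 7.12]{PR}, \cite{Ko}:
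\begin{enumerate}
\item[(a)] $H^1(F_v,\mathbf S)$ is trivial for finite $v$, and $H^1(F,\mathbf S)\to\prod_{v\mid\infty}H^1(F_v,\mathbf S)$ is bijective;
\item[(b)] $\mathbf S(F)$ is dense in $\mathbf S(\Af)$ if every $F$-simple factor is non-compact at $v_0$;
\item[(c)] the Tamagawa number of $\mathbf S$ is $1$.
\end{enumerate}

\subsection{Proof of Theorem \ref{th3}}

\emph{Step 1: the compact model.} Define $\sq:U/K\to U/K$ by $gK\mapsto g\sigma(g)^{-1}K$. This map factors through $U$, whose rational cohomology is generated in odd degrees. The space $U/K$ has no rational cohomology in odd degrees. So $\deg(\sq)=0$.

The fibre over the base point is a finite union of orbits $P_b=KbK/K$ with $b\in A$ and $b^4=1$, one for each $K$-conjugacy class of $b^2$. Each is a product of quaternionic Grassmannians, a point, or $S^8$, so $4$ divides $\dim P_b$. The differential of $\sq$ at $bK$ is $2D_b$, and its kernel is the tangent space of $P_b$. Let $e_b$ be the Euler number of the homogeneous bundle on $P_b$ with fibre $\operatorname{coker}D_b$, oriented by means of $D_b$; for a point, $e_b=\operatorname{sgn}\det D_b$. Then
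\begin{equation}\label{sum}
\sum\nolimits_b e_b=\deg(\sq)=0 .
\end{equation}

\emph{Step 2: one component.} The map $y$ identifies $\mathbf G/\mathbf G_0$ with its image, which contains the closed orbit $\mathbf Y=y(\mathbf H)\cong\mathbf H/\mathbf K$. Let $\Gamma$ be small, and let $\gamma\in\Gamma$ be such that $\gamma X_0$ meets $X_H$. By Lemma \ref{sep}, $z=y(\gamma)\in\mathbf Y(F)$. Hence $\gamma\in HbG_0$ with $b^4=1$, and we say that $z$ has type $b$. Distinct $P_b$ give distinct types. Indeed, the $H$-orbit of $b^2$ in $\mathbf Y(\R)$ corresponds to the class of $b^2$ in $H^1(\R,\mathbf K)$, which is the set of conjugacy classes of elements of $K$ with square $1$.

The stabiliser $\mathbf K_z\subset\mathbf H$ of $z$ is an inner form of $\mathbf K$. Its symmetric space is $X_H\cap\gamma X_0$, with compact dual $P_b$. The corresponding component contributes to $C_H\cdot C_{G_0}$ the Euler number of its excess bundle $TX/(TX_H+T\gamma X_0)$. The tangent space and the excess space are again $\ker D_b$ and $\operatorname{coker}D_b$, with the same relative orientation. Passing to the dual space changes the sign of the curvature, and $(-1)^{\dim P_b/2}=1$. So, by Hirzebruch's proportionality principle, the contribution is
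\[
e_b\,\vol\bigl(\Gamma_z\bs\mathbf K_z(F_\infty)\bigr)\big/\vol\mathbf K(F_\infty).
\]
Here $\Gamma_z=\Gamma\cap\mathbf K_z(F)$, $F_\infty=F\otimes\R$, and the measures come from one invariant top degree form on $\mathbf K$, transported to its inner forms.

\emph{Step 3: all types have the same mass.} Write $\Gamma=\mathbf G(F)\cap\mathcal W$ with $\mathcal W$ a compact open subgroup, and put $\Omega=y(\mathcal W)\cap\mathbf Y(\Af)$. At a real place $v\ne v_0$, the set $\mathbf Y(F_v)$ is a single orbit. So, by (a) for $\mathbf K$ and $\mathbf H$, the rational points in the $H$-orbit of $b^2$ form exactly one $\mathbf H(F)$-orbit $O_b$. By (a) for $\mathbf G_0$ we have $O_b\subset y(\mathbf G(F))$, and then (b) for $\mathbf G_0$ gives $O_b\cap y(\Gamma)=O_b\cap\Omega$. Thus the components of type $b$ correspond to the orbits of $\Gamma\cap H$ on $O_b\cap\Omega$.

By (a) and Lang's theorem, $\mathbf H(\Af)$ is transitive on $\mathbf Y(\Af)$. Let $\phi=\phi_\infty\otimes1_\Omega$, where $\phi_\infty\ge0$ has integral $1$ and is supported on the $\mathbf H(F_\infty)$-orbit of $O_b$. Following Siegel and Weil, integrate $\sum_{z\in O_b}\phi(h^{-1}\cdot z)$ over $\mathbf H(F)\bs\mathbf H(\mathbb A)$ with Tamagawa measures. Unfolding and using (c) gives $\vol\Omega$. Using (b) for $\mathbf H$ instead gives
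\[
\vol\bigl(\mathcal W\cap\mathbf H(\Af)\bigr)\sum_{z\in(\Gamma\cap H)\bs(O_b\cap\Omega)}\vol\bigl(\Gamma_z\bs\mathbf K_z(F_\infty)\bigr).
\]
So the last sum does not depend on $b$. By Step 2, $C_H\cdot C_{G_0}$ is a multiple of $\sum_be_b$, which vanishes by \eqref{sum}. \qed

\begin{remark}\label{last}
(i) The simplest instance is $\fr{sp}(1,1)=\fr{so}(4,1)$. Here $U/K=S^4$, and the fibre of $\sq$ consists of the two poles, with opposite signs. The intersection points correspond to orbits of integral vectors, in a fixed congruence class, on a hyperboloid of two sheets. The sign is given by the sheet, and both sheets carry equally many orbits. A parity restriction already appears in the results of \cite{MR} for $SO(p,q)$; see the introduction of \cite{Ts}.

(ii) As quoted in \cite[Th.~4.2]{Pa}, the criterion of \cite{RS} asserts that every torsion-free $\langle\sigma,\theta\rangle$-stable arithmetic lattice here has a subgroup of finite index with $C(\sigma)\cdot C(\sigma\theta)\ne0$. By Theorem \ref{th3}, inside a small lattice that subgroup would have to be non-congruence. As far as we know, the method imposes only congruence conditions. We have not located the discrepancy within \cite{RS}, and we have not treated non-congruence subgroups.

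(iii) We therefore regard the degrees $16$ and $36$ for $F_4$, and with them \cite[Th.~1.2(iii)]{Pa}, as unproved. We do not claim that they are false. A natural source of the missing classes is the exceptional theta lift from $PGL_2$. Its non-vanishing is known over $\Q$ \cite{Sh}, and would be needed over $E$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AN} Avramidi, G.; Nguyen-Phan, T. T. Flat cycles in the homology of $\Gamma\bs SL(m,\R)/SO(m)$. arXiv:1205.5016.
\bibitem{Bo} Borel, A. Compact Clifford--Klein forms of symmetric spaces. Topology {\bf 2} (1963), 111--122.
\bibitem{FOR} Farrell, F. T.; Ontaneda, P.; Raghunathan, M. S. Non-univalent harmonic maps homotopic to diffeomorphisms. J. Differential Geom. {\bf 54} (2000), 227--253.
\bibitem{GW} Goodman, R.; Wallach, N. R. {\it Symmetry, representations, and invariants.} Springer, 2009.
\bibitem{He} Helgason, S. {\it Differential geometry, Lie groups, and symmetric spaces.} Amer. Math. Soc., 2001.
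\bibitem{KO} Kobayashi, T.; Oda, T. A vanishing theorem for modular symbols on locally symmetric spaces. Comment. Math. Helv. {\bf 73} (1998), 45--70.
\bibitem{Ko} Kottwitz, R. E. Tamagawa numbers. Ann. of Math. {\bf 127} (1988), 629--646.
\bibitem{Ma} Matsushima, Y. A formula for the Betti numbers of compact locally symmetric Riemannian manifolds. J. Differential Geom. {\bf 1} (1967), 99--109.
\bibitem{MR} Millson, J. J.; Raghunathan, M. S. Geometric construction of cohomology for arithmetic groups I. Proc. Indian Acad. Sci. (Math. Sci.) {\bf 90} (1981), 103--123.
\bibitem{Pa} Paul, P. Geometric cycles in compact Riemannian locally symmetric spaces of type IV and automorphic representations of complex simple Lie groups. arXiv:1912.04330.
\bibitem{PR} Platonov, V.; Rapinchuk, A. {\it Algebraic groups and number theory.} Academic Press, 1994.
\bibitem{RS} Rohlfs, J.; Schwermer, J. Intersection numbers of special cycles. J. Amer. Math. Soc. {\bf 6} (1993), 755--778.
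\bibitem{Sc} Schimpf, S. On the geometric construction of cohomology classes for cocompact discrete subgroups of $SL_n(\R)$ and $SL_n(\C)$. Pacific J. Math. {\bf 282} (2016), 445--477.
\bibitem{Sh} Shan, Y. The global exceptional theta correspondence for the dual pair $\mathbf F_4\times\mathbf{PGL}_2$. arXiv:2501.19101.
\bibitem{St} Steinberg, R. {\it Endomorphisms of linear algebraic groups.} Mem. Amer. Math. Soc. {\bf 80} (1968).
\bibitem{Ts} Tshishiku, B. Geometric cycles and characteristic classes of manifold bundles. With an appendix by M. Krannich. arXiv:1711.03139.
\bibitem{VZ} Vogan, D. A., Jr.; Zuckerman, G. J. Unitary representations with nonzero cohomology. Compositio Math. {\bf 53} (1984), 51--90.
\end{thebibliography}

\end{document}
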